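\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{hyperref}

\newenvironment{enumerate2}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\ovcalF}{\overline{\calF}}
\newcommand{\ovcalT}{\overline{\calT}}
\newcommand{\ovA}{\overline{A}}
\newcommand{\ovB}{\overline{B}}
\newcommand{\ovK}{\overline{K}}
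\newcommand{\ovU}{\overline{U}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cok}{\mathsf{Cok}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\module}{\mathsf{mod}} \renewcommand{\mod}{\module}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\ann}{\mathsf{ann}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\sfT}{\mathsf{T}}
\DeclareMathOperator{\sfF}{\mathsf{F}}
\numberwithin{equation}{section}

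\begin{document}
\title{Bicompact torsion classes are functorially finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Asai's conjecture that a torsion class which is both compact and cocompact is functorially finite, for every finite dimensional algebra over every field. It follows from a separation theorem over algebraically closed fields: if $\Hom_A(M,N)=0$, then either some functorially finite torsion pair has $M$ torsion and $N$ torsion-free, or $M^\perp\cap{}^\perp N$ contains infinitely many bricks of the same dimension and the $g$-fan misses a lattice point. Over such fields we also deduce the stable brick conjecture of Chindris--Kinser--Weyman, and show that Demonet's Lattice Point Conjecture, Enomoto's Infinite Semibrick Conjecture and the Second brick-Brauer-Thrall Conjecture are equivalent for each algebra.
\end{abstract}

\maketitle

\section{Introduction}

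Let $A$ be a finite dimensional algebra over a field $K$. The torsion classes in $\mod A$ form a complete lattice $\tors A$, and $\tau$-tilting theory \cite{AIR} describes the \emph{functorially finite} ones, which are those of the form $\Fac M$ \cite{Smalo}. This paper shows that they can be recognized from the lattice alone.

Denote by $\sfT(M)$ and $\sfF(M)$ the torsion class and the torsion-free class generated by $M\in\mod A$. A torsion class $\calT$ is \emph{compact} if $\calT=\sfT(M)$ for some $M$, \emph{cocompact} if $\calT^\perp=\sfF(N)$ for some $N$, and \emph{bicompact} if both hold. These agree with the lattice-theoretic notions \cite[Proposition 3.2]{DIRRT}. Functorial finiteness implies bicompactness \cite{Smalo}, and Asai proposed the converse.

\begin{Conj}\label{Conj_bicpt}\cite[Conjecture 1.2]{Asai}
Every bicompact torsion class in $\mod A$ is functorially finite.
\end{Conj}

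He proved this for hereditary algebras over algebraically closed fields, for semistable torsion classes, and for numerically disjoint torsion classes \cite[Theorems 1.3--1.5]{Asai}. Our first main theorem removes all of these hypotheses.

\begin{Thm}[Theorem \ref{Thm_bicpt}]\label{Thm_bicpt_intro}
Conjecture \ref{Conj_bicpt} holds for every finite dimensional algebra over every field.
\end{Thm}

We derive it from a statement on arbitrary pairs of modules. Each $\theta\in K_0(\proj A)_\R$ defines a semistable torsion class $\calT_\theta$ and a semistable torsion-free class $\calF_\theta$ \cite{BKT}. We call $\theta$ \emph{rigid} if it belongs to the support of the $g$-fan; then $\calT_\theta$ is functorially finite. Elements of $K_0(\proj A)$ are called \emph{lattice points}.

\begin{Thm}[Theorem \ref{Thm_sep}]\label{Thm_sep_intro}
Assume that $K$ is algebraically closed, and let $M,N\in\mod A$ satisfy $\Hom_A(M,N)=0$. Then at least one of the following holds.
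\begin{enumerate2}
\item There is a rigid lattice point $\theta$ such that $M\in\calT_\theta$ and $N\in\calF_\theta$.
\item The category $M^\perp\cap{}^\perp N$ contains infinitely many isoclasses of bricks of the same dimension, and $A$ has a non-rigid lattice point.
\end{enumerate2}
\end{Thm}

Asai's argument for hereditary algebras rests on the irreducibility of representation varieties. Similarly, Mousavand--Paquette \cite[Proposition B]{MP1} obtain an infinite family of bricks from two Hom-orthogonal modules lying in one irreducible component. Theorem \ref{Thm_sep_intro} requires no such geometric relation between $M$ and $N$.

One ingredient of the proof is the following characterization of rigid lattice points.

\begin{Thm}[Theorem \ref{Thm_stable}]\label{Thm_stable_intro}
Assume that $K$ is algebraically closed. A lattice point $\theta$ is non-rigid if and only if there are infinitely many isoclasses of $\theta$-stable modules of the same dimension.
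\end{Thm}

The ``if'' part is known \cite{BST,Jasso}. Given a non-rigid lattice point, Mousavand--Paquette \cite[Theorem A]{MP2} recently found an infinite family of modules stable for an auxiliary lattice point. We need, and obtain, stability for $\theta$ itself.

Our results apply to three conjectures on brick infinite algebras, that is, algebras with infinitely many isoclasses of bricks. They predict that such an algebra has
\begin{itemize}
\item a non-rigid lattice point (Demonet's Lattice Point Conjecture \cite[Question 3.49]{Demonet});
\item infinitely many isoclasses of bricks of the same dimension (the Second brick-Brauer-Thrall Conjecture \cite{Mousavand,STV});
\item an infinite semibrick (Enomoto's Infinite Semibrick Conjecture \cite[Conjecture 5.12]{Enomoto}).
\end{itemize}
Over an algebraically closed field, the first implies the third by \cite[Theorem 1.8]{Asai}. More precisely, the first implies the second \cite{MP2}, and the second implies the third \cite{MP1}. We reverse these implications.

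\begin{Thm}[Theorem \ref{Thm_equiv}]\label{Thm_equiv_intro}
Assume that $K$ is algebraically closed. The following conditions on $A$ are equivalent.
\begin{enumerate2}
\item Every lattice point is rigid.
\item Every compact torsion class is functorially finite.
\item The members of every semibrick have linearly independent classes in $K_0(\mod A)$.
\item Every semibrick is finite.
\item In each dimension, there are only finitely many isoclasses of bricks.
\item For each lattice point $\theta$ and in each dimension, there are only finitely many isoclasses of $\theta$-stable modules.
\end{enumerate2}
In particular, $A$ satisfies one of the three conjectures above if and only if it satisfies all of them.
\end{Thm}

The equivalence of (a) and (f) is due to \cite[Theorem B]{MP2}; see also \cite{Pfeifer}. The implication (f)$\Rightarrow$(e) is \cite[Conjecture 5.4]{CKW}, in the form called the stable brick conjecture in \cite{MP1}. We do not prove the three conjectures themselves.

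Our method belongs to the tradition of matrix problems. Subspace categories and their relation to one-point extensions are classical \cite{NR,Ringel}. From Drozd's algorithm \cite{Drozd,CB} we take the idea of solving a problem modulo an ideal and treating the remainder as a new problem, until a loop produces a one-parameter family. Here the partial solution is a 2-term presilting complex separating $M$ from $N$, and the induction runs on the rank with which the ideal acts on $M\oplus N$.

Section \ref{Sec_Pre} collects the known results that we use. Section \ref{Sec_subspace} sets up subspace categories, and Section \ref{Sec_reduction} contains the reduction step. Theorems \ref{Thm_stable_intro} and \ref{Thm_sep_intro} are proved in Sections \ref{Sec_stable} and \ref{Sec_sep}, and Theorems \ref{Thm_bicpt_intro} and \ref{Thm_equiv_intro} in Section \ref{Sec_Conj}.

\subsection*{Convention}
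Algebras and vector spaces are finite dimensional over $K$, and modules are finitely generated right modules. We write $\otimes=\otimes_K$ and $D=\Hom_K(-,K)$. The field $K$ is algebraically closed, except in Proposition \ref{Prop_Asai}, Theorem \ref{Thm_bicpt} and Corollary \ref{Cor_lattice}.

\section{Preliminary}\label{Sec_Pre}

For $M\in\mod A$, we put $M^\perp:=\{X\mid\Hom_A(M,X)=0\}$ and ${}^\perp M:=\{X\mid\Hom_A(X,M)=0\}$. We view $\theta\in K_0(\proj A)_\R$ as an additive function on $\mod A$ through $[P](X)=\dim\Hom_A(P,X)$.

The class $\calT_\theta$ (resp.~$\ovcalT_\theta$) consists of the modules on whose nonzero factor modules $\theta$ is positive (resp.~nonnegative). The class $\calF_\theta$ (resp.~$\ovcalF_\theta$) consists of the modules on whose nonzero submodules $\theta$ is negative (resp.~nonpositive). Both $(\calT_\theta,\ovcalF_\theta)$ and $(\ovcalT_\theta,\calF_\theta)$ are torsion pairs \cite{BKT}. The \emph{$\theta$-stable} modules \cite{King} are the simple objects of the abelian category $\ovcalT_\theta\cap\ovcalF_\theta$. They form a \emph{semibrick}, that is, a set of pairwise Hom-orthogonal isoclasses of bricks. We say that $\theta$ \emph{separates} $(M,N)$ if $M\in\calT_\theta$ and $N\in\calF_\theta$.

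Let $U\colon P_1\to P_0$ be a morphism in $\proj A$, regarded as a 2-term complex of class $[U]=[P_0]-[P_1]$. We write $h^0(U,X)$ and $h^1(U,X)$ for the kernel and the cokernel of $\Hom_A(P_0,X)\to\Hom_A(P_1,X)$. A short exact sequence of modules gives a six-term exact sequence of these spaces. With $\nu$ the Nakayama functor, we have
\[
h^0(U,X)=\Hom_A(\Cok U,X),\qquad Dh^1(U,X)=\Hom_A(X,\Ker\nu U).
\]
The complex $U$ is \emph{presilting} if the map
\begin{align}\label{eq_presilt}
\End_A(P_1)\times\End_A(P_0)\to\Hom_A(P_1,P_0),\qquad(a_1,a_0)\mapsto a_0U-Ua_1
\end{align}
is surjective. In this case $C^\circ(U)$ denotes the set of positive linear combinations of the classes of the indecomposable summands of $U$. The rigid elements are those lying in some $C^\circ(U)$.

\begin{Prop}\label{Prop_silt}
The following statements hold.
\begin{enumerate}
\item \cite[Proposition 3.3]{Yurikusa}, \cite{BST} If $U$ is presilting and $\theta\in C^\circ(U)$, then
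\[
\calT_\theta=\Fac(\Cok U),\quad \ovcalF_\theta=\Ker h^0(U,-),\quad\ovcalT_\theta=\Ker h^1(U,-),\quad\calF_\theta=\Sub(\Ker\nu U).
\]
\item \cite{AIR,Yurikusa} Every functorially finite torsion pair equals $(\calT_\theta,\calF_\theta)$ for some rigid lattice point $\theta$.
\item \cite[Proposition 2.5, Theorem 5.1]{AIR} If $P_0$ and $P_1$ have no common indecomposable summand, then $[P_0]-[P_1]$ is rigid if and only if $\Hom_A(P_1,P_0)$ contains a presilting morphism.
\item \cite{BST,Jasso} If $\theta$ is rigid, there are only finitely many isoclasses of $\theta$-stable modules.
\end{enumerate}
\end{Prop}

The map \eqref{eq_presilt} is the differential of an orbit map for $\Aut(P_1)\times\Aut(P_0)$. Hence the presilting morphisms in $\Hom_A(P_1,P_0)$, if there are any, form a single open orbit. Surjectivity of \eqref{eq_presilt} passes to factor algebras, so rigidity does too. For an ideal $Z\subset\rad A$, we identify the Grothendieck groups of $A$ and $A/Z$.

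The next two results are needed only in the last section.

\begin{Prop}\label{Prop_Asai}\cite[Theorem 1.5]{Asai}
Let $K$ be any field and $\calT\in\tors A$ be bicompact. If no nonzero $X\in\calT$ and $Y\in\calT^\perp$ satisfy $[X]=[Y]$ in $K_0(\mod A)$, then $\calT$ is functorially finite.
\end{Prop}

\begin{Prop}\label{Prop_MP}\cite[Proposition B]{MP1}
If $A$ has infinitely many isoclasses of bricks of the same dimension, then there are nonzero modules $M,N$ with $[M]=[N]$ and $\Hom_A(M,N)=0$.
\end{Prop}

\section{Subspace categories and marked modules}\label{Sec_subspace}

Let $H$ be an algebra and $E\in\mod H$. An object of the \emph{subspace category} $\calS(E)$ is a pair $X=(V_X,\Gamma_X)$ of a vector space $V_X$ and an $H$-submodule $\Gamma_X\subset V_X\otimes E$. Its \emph{rank} is $\rk X:=\dim V_X$. A morphism $X\to X'$ is a linear map $\psi\colon V_X\to V_{X'}$ with $(\psi\otimes1)\Gamma_X\subset\Gamma_{X'}$. We call $X$ a \emph{brick} if $\End(X)=K$.

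A subspace $V\subset V_X$ defines the \emph{subobject} $(V,\Gamma_X\cap(V\otimes E))$, and the \emph{factor object} consisting of $V_X/V$ and the image of $\Gamma_X$. We use these two words only in this sense. A submodule $Y\subset E$ defines the brick $\ob Y:=(K,Y)$, and
\[
\Hom(\ob Y,X)=\{v\in V_X\mid v\otimes Y\subset\Gamma_X\},\qquad
\Hom(X,\ob Y)=\{\phi\in DV_X\mid(\phi\otimes1)\Gamma_X\subset Y\}.
\]

A \emph{weight} is an additive function $\mu\colon\mod H\to\Z_{\ge0}$. It is \emph{positive} if it vanishes on no simple module; examples are the dimension $\dim$ and the length $\ell$. We have $\mu(Y)=\dim Y(Q_\mu)$ for a unique $Q_\mu\in\proj H$, where $Y(Q):=\Hom_H(Q,Y)$.

\begin{Def}
A \emph{marked module} is a pair $(E,L)$ of an $H$-module and a submodule. For a weight $\mu$ and $X\in\calS(E)$, put
\[
\delta_\mu(X):=\mu(\Gamma_X)-\mu(L)\rk X.
\]
\begin{enumerate}
\item For positive $\mu$, an object $X\neq0$ is \emph{$\mu$-stable} if $\delta_\mu(X)=0$ and $\delta_\mu$ is negative on its nonzero proper subobjects.
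\item A weight $\mu$ is \emph{rigid} if, for $Q=Q_\mu$, there is a vector space complement $W$ of $L(Q)$ in $E(Q)$ such that the natural map $\End_H(Q)\to\Hom_K(W,E(Q)/W)$ is surjective.
\end{enumerate}
\end{Def}

The value of $\delta_\mu$ on an object is the sum of its values on a subobject and on the corresponding factor object. The object $\ob L$ is $\mu$-stable for every positive $\mu$.

\begin{Def}
A \emph{configuration} $\sfc=(E,L,M,N)$ consists of a marked module and objects $M,N\in\calS(E)$ such that $\Hom(M,N)$, $\Hom(M,\ob L)$ and $\Hom(\ob L,N)$ vanish. Its \emph{heart} consists of the objects $X$ with
\[
\Hom(M\oplus\ob L,X)=0=\Hom(X,N\oplus\ob L).
\]
\begin{enumerate}
\item A positive weight $\mu$ \emph{separates} $\sfc$ if $\delta_\mu$ is positive on the nonzero factor objects of $M$ and negative on the nonzero subobjects of $N$. If such a weight exists, $\sfc$ is \emph{separated}.
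\item We call $\sfc$ \emph{continuous} if its heart contains infinitely many isoclasses of bricks of bounded rank and $(E,L)$ has a non-rigid weight.
\end{enumerate}
\end{Def}

These notions are self-dual. Indeed, writing $\perp$ for annihilators in dual spaces, $(DE,L^\perp)$ is a marked $H^{\mathrm{op}}$-module, and $X\mapsto DX:=(DV_X,\Gamma_X^\perp)$ is a duality $\calS(E)\to\calS(DE)$. It exchanges subobjects with factor objects and changes the sign of $\delta_\mu$. Replacing $W$ by $W^\perp$ shows that the rigid weights are the same. Hence $\sfc$ is separated, or continuous, exactly when $(DE,L^\perp,DN,DM)$ is.

For a submodule $Z\subset L$, we have the marked module $(E/Z,L/Z)$. We identify $\calS(E/Z)$ with the full subcategory of $\calS(E)$ defined by $V_X\otimes Z\subset\Gamma_X$. This preserves subobjects, factor objects and $\delta_\mu$.

Next consider the one-point extension $H[E]:=\left(\begin{smallmatrix}K&E\\0&H\end{smallmatrix}\right)$. Its modules are pairs $(V,Y)$ together with an $H$-linear map $V\otimes E\to Y$. We regard $H$-modules as the pairs with $V=0$, and write $P:=(K,E)$ for the new indecomposable projective module. There is an equivalence
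\[
\calS(E)\to\Fac P,\qquad X\mapsto\widetilde X:=(V_X,(V_X\otimes E)/\Gamma_X).
\]
To a weight $\mu$ we attach the lattice point $\theta^\mu:=\mu(E/L)[P]-[Q_\mu]$ of $H[E]$.

\begin{Lem}\label{Lem_dict}
Let $\mu$ be a weight.
\begin{enumerate}
\item The weight $\mu$ is rigid if and only if $\theta^\mu$ is rigid.
\item Assume that $\mu$ is positive. Then $X$ is $\mu$-stable if and only if $\widetilde X$ is $\theta^\mu$-stable. Moreover, $\mu$ separates $(E,L,M,N)$ if and only if $\theta^\mu$ separates $(\widetilde M,\widetilde N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $Q=Q_\mu$ and $d=\mu(E/L)$. A morphism $Q\to P^d$ is a linear map $w\colon K^d\to E(Q)$. Since being presilting is an open condition, it suffices to consider those $w$ which are isomorphisms onto a complement $W$ of $L(Q)$. In \eqref{eq_presilt}, the image of $\End(P^d)$ is $\Hom_K(K^d,W)$. So $w$ is presilting exactly when $\End_H(Q)\to\Hom_K(W,E(Q)/W)$ is surjective.

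(2) We have $\theta^\mu(\widetilde X)=\delta_\mu(X)$, and $\theta^\mu$ is negative on nonzero $H$-modules. Among the submodules of $\widetilde X$ with a given first component $V$, the value of $\theta^\mu$ is therefore largest on the one generated by $V$. That submodule corresponds to the subobject defined by $V$, and the quotient by it corresponds to the factor object. Both assertions follow.
\end{proof}

In particular, the $\mu$-stable objects are pairwise Hom-orthogonal bricks. If $\mu$ separates $\sfc$, then every $\mu$-stable object not isomorphic to $\ob L$ lies in the heart of $\sfc$. Also, $Z\subset L$ is an ideal of $H[E]$ with factor algebra $H[E/Z]$. Thus a weight which is non-rigid for $(E/Z,L/Z)$ is non-rigid for $(E,L)$.

\section{Reduction along an ideal}\label{Sec_reduction}

In this section, $B$ is an algebra, $S$ is a one-dimensional $B$-module, and $Z\subset\rad B$ is an ideal with $(\ann S)Z=0$. Note that $Z^2=0$. We put $\ovB:=B/Z$, and regard any vector space $V$ as the $B$-module $V\otimes S$. For $X\in\mod B$, put
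\[
X^Z:=\{x\in X\mid xZ=0\},\qquad V(X):=X/X^Z.
\]
The module $V(X)$ is a direct sum of copies of $S$.

We fix a lattice point $\theta=[P_0]-[P_1]$, where $P_0,P_1\in\proj B$ have no common indecomposable summand, and assume that
\begin{align}\label{eq_setting}
\text{$\theta$ is rigid over $\ovB$},\qquad\Hom_B(P_1,S)=0=\Hom_B(P_0,Z).
\end{align}
Let $\ovU$ be the presilting morphism $P_1/P_1Z\to P_0/P_0Z$. We lift its indecomposable summands to morphisms $U_t$ over $B$, and put $U:=\bigoplus_tU_t\colon P_1\to P_0$. We abbreviate $h^i(U,X)$ to $h^i(X)$, and define
\[
\calX:=\{X\in\mod B\mid X/XZ\in\calT_\theta\},\qquad\calY:=\{X\in\mod B\mid X^Z\in\calF_\theta\}.
\]
The class $\calX$ is closed under factor modules, and $\calY$ under submodules. Our aim is to describe $\calX\cap\calY$ by a marked module.

\begin{Prop}\label{Prop_red}
There exist a marked module $(E,L)$ with $\dim E=\theta(S)-\theta(Z)$, a functor $\Phi\colon\mod B\to\calS(E)$ with $V_{\Phi X}=V(X)$, and a lattice point $\theta_\lambda$ of $B$ for each weight $\lambda$, with the following properties.
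\begin{enumerate}
\item Each $\theta_\lambda$ is the class of an object of $\add\ovU$. We have $\theta_{\dim}=\theta$, and $\theta_\lambda\in C^\circ(\ovU)$ if $\lambda$ is positive. Moreover, $\lambda$ is rigid if and only if $\theta_\lambda$ is rigid over $B$.
\item If $M\in\calX$ and $N\in\calY$, then $\Phi$ gives $\Hom_B(M,N)\simeq\Hom(\Phi M,\Phi N)$, and $\Hom(\Phi M,\ob L)=0=\Hom(\ob L,\Phi N)$.
\item If $X'\in\calS(E)$ satisfies $\Hom(X',\ob L)=0=\Hom(\ob L,X')$, then $X'\simeq\Phi X$ for some $X\in\calX\cap\calY$ whose dimension is bounded in terms of $\rk X'$.
\item Let $\lambda$ be positive, and let $M\in\calX$ and $N\in\calY$ satisfy $\Hom_B(M,N)=0$. If $\lambda$ separates $(E,L,\Phi M,\Phi N)$, then $\theta_\lambda$ separates $(M,N)$. If $X\in\calX\cap\calY$ and $\Phi X$ is $\lambda$-stable, then $X$ is $\theta_\lambda$-stable.
\end{enumerate}
\end{Prop}

We first construct these data. For $a=(a_1,a_0)\in\End_B(P_1)\times\End_B(P_0)$, put $\partial a:=a_0U-Ua_1$. Define
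\[
H:=\{a\mid\partial a\in\Hom_B(P_1,P_0Z)\},\qquad L:=\Hom_B(P_1,Z),\qquad R:=\Hom_B(P_0,S).
\]
Since $\partial(ab)=a_0\,\partial b+(\partial a)b_1$, the set $H$ is a subalgebra. As $P_0Z\simeq P_0\otimes_BZ$, each $g\in\Hom_B(P_0,V)$ induces a homomorphism $g_Z\colon P_0Z\to V\otimes Z$, $pz\mapsto g(p)\otimes z$. We obtain a bijection
\begin{align}\label{eq_RL}
\Hom_B(P_1,P_0Z)\simeq\Hom_K(R,L),\qquad\xi\mapsto(g\mapsto g_Z\xi).
\end{align}
We make $E:=L\oplus R$ an $H$-module by
\begin{align}\label{eq_action}
(f,g)a:=(fa_1+g_Z\,\partial a,\ ga_0).
\end{align}
Then $L$ is a submodule, and $\dim E=\theta(S)-\theta(Z)$ by \eqref{eq_setting}. Elements of $V\otimes E$ are pairs $(f,g)$ with $f\colon P_1\to V\otimes Z$ and $g\colon P_0\to V$, and the same formula gives the action on them.

The spaces $\Hom_B(P_i,X)$ are $H$-modules, and so are $h^0(X)$ and $h^1(X)$ if $XZ=0$. We set
\[
\theta_\lambda(X):=\lambda(\Hom_B(P_0,X))-\lambda(\Hom_B(P_1,X)).
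\]

A \emph{framing} of $X\in\mod B$ consists of a vector space $V$, a surjection $p\colon X\to V$ and a homomorphism $m\colon V\otimes Z\to X$ such that $m(p(x)\otimes z)=xz$. Then $\Image m=XZ\subset\Ker p\subset X^Z$. A framing defines
\[
\rho\colon V\otimes E\to h^1(\Ker p),\qquad(f,g)\mapsto[mf-xU],
\]
where $x\colon P_0\to X$ is any map with $px=g$. Here $xU$ lands in $\Ker p$ because $\Hom_B(P_1,S)=0$, and the class does not depend on $x$. The map $\rho$ is $H$-linear, since $xa_0U=xUa_1+mg_Z\,\partial a$. As $\Hom_B(P_1,\Ker p)=\Hom_B(P_1,X)$, we have
\begin{align}\label{eq_cok}
\Cok\rho\simeq h^1(X/XZ).
\end{align}

Every $X$ has a natural framing with $V=V(X)$ and $\Ker p=X^Z$. We write $\rho_X$ for the resulting map, and put $\Phi X:=(V(X),\Ker\rho_X)$. Using $\theta_\lambda(X)=\theta_\lambda(X^Z)+\lambda(E/L)\dim V(X)$ and \eqref{eq_cok}, we get
\begin{align}\label{eq_theta}
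\theta_\lambda(X)=\delta_\lambda(\Phi X)+\lambda(h^0(X^Z))-\lambda(h^1(X/XZ)).
\end{align}

\begin{proof}[Proof of Proposition \ref{Prop_red}]
(1) The algebra $H$ maps onto the algebra of chain endomorphisms of $\ovU$ with nilpotent kernel. So the projections $e_t$ onto the summands $U_t$ form a complete set of primitive orthogonal idempotents of $H$. If $Q_\lambda=\bigoplus_t(e_tH)^{n_t}$, then $\theta_\lambda$ is the class of $U_\lambda:=\bigoplus_tU_t^{n_t}$. This proves all but the last assertion.

Replacing $U$ by $U_\lambda$ replaces $H,E,L$ by $\End_H(Q_\lambda),E(Q_\lambda),L(Q_\lambda)$. Hence we may assume $Q_\lambda=H$ and $\theta_\lambda=\theta$. A presilting morphism $P_1\to P_0$ reduces to one in the orbit of $\ovU$, and automorphisms lift from $\ovB$ to $B$. So $\theta$ is rigid over $B$ if and only if $U+\xi$ is presilting for some $\xi\in\Hom_B(P_1,P_0Z)$. Since $\ovU$ is presilting, $U+\xi$ is presilting exactly when
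\[
H\to\Hom_B(P_1,P_0Z),\qquad a\mapsto\partial a+a_0\xi-\xi a_1
\]
is surjective. The complements of $L$ in $E$ are the spaces $W_\xi=\{(-g_Z\xi,g)\mid g\in R\}$. By \eqref{eq_RL} and \eqref{eq_action}, the displayed map is the natural map $H\to\Hom_K(W_\xi,E/W_\xi)$. The assertion follows.

(2) If $u\colon M\to N$ satisfies $V(u)=0$, its image is a factor module of $M/MZ\in\calT_\theta$ and a submodule of $N^Z\in\calF_\theta$. Thus $u=0$.

Now let $\psi\colon\Phi M\to\Phi N$ be a morphism, and form the pullback $G:=M\times_{V(N)}N$, where $M$ maps to $V(N)$ through $\psi$. We have an exact sequence
\[
0\to N^Z\to G\to M\to0.
\]
A splitting of it yields $u\colon M\to N$ with $V(u)=\psi$, so it suffices to show that it splits.

We have $G^Z=M^Z\oplus N^Z$, $V(G)=V(M)$ and $\rho_G=(\rho_M,\rho_N(\psi\otimes1))$. The map $\rho_M$ is surjective by \eqref{eq_cok}, and its kernel is killed by $\rho_N(\psi\otimes1)$. Hence $\Image\rho_G$ is the graph of a map $h^1(M^Z)\to h^1(N^Z)$. By \eqref{eq_cok}, the map $N^Z\to G/GZ$ is therefore bijective on $h^1$.

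Let $F\in\ovcalF_\theta$ be the quotient of $G/GZ$ by its $\calT_\theta$-torsion part. The composite $j\colon N^Z\to F$ is also bijective on $h^1$. Since $h^0(\Image j)=0$, the six-term sequence gives $h^1(\Ker j)=0$. Thus $\Ker j\in\ovcalT_\theta\cap\calF_\theta=0$. Since $h^0(F)=0$, it then gives $h^0(\Cok j)=0$. But $\Cok j$ is a factor module of $M/MZ$, so $\Cok j\in\calT_\theta\cap\ovcalF_\theta=0$. Hence $j$ is an isomorphism, and the sequence splits.

Let $\phi\in\Hom(\Phi M,\ob L)$. Any map $\Cok\ovU\to M/MZ$ lifts to $x\colon P_0\to M$ with $xU=mf$ for some $f$. Then $(f,px)\in\Gamma_{\Phi M}$, so $\phi px=0$. As $M/MZ\in\Fac(\Cok\ovU)$, we get $\phi=0$.

Let $v\in\Hom(\ob L,\Phi N)$. The map $Z\to N^Z$, $z\mapsto m(v\otimes z)$, is zero on $h^1$. So its composite with every map $N^Z\to\Ker\nu\ovU$ is zero. As $N^Z\in\Sub(\Ker\nu\ovU)$, the map itself is zero, and $v=0$.

(3) Write $X'=(V,\Gamma)$, and choose a basis $(f_1,g_1),\dots,(f_s,g_s)$ of $\Gamma$. It gives $\mathbf f\colon P_1^s\to V\otimes Z$ and $\mathbf g\colon P_0^s\to V$. The map $\mathbf g$ is surjective because $\Hom(X',\ob L)=0$. Let $G$ be the quotient of $P_0^s\oplus(V\otimes Z)$ by the submodule
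\[
\{(U^sy,-\mathbf fy)\mid y\in P_1^s\}+\{(y,-\mathbf g_Zy)\mid y\in P_0^sZ\}.
\]
The map $(\mathbf g,0)$ and the inclusion of $V\otimes Z$ induce a framing $(V,p,m)$ of $G$. Moreover $G/GZ\simeq(\Cok\ovU)^s$, so $G\in\calX$.

We claim that $\Ker\rho=\Gamma$. The inclusion of the $i$th copy of $P_0$ shows that $(f_i,g_i)\in\Ker\rho$. Conversely, suppose $mf=xU$ and $px=g$. Since $\Hom_B(P_0,Z)=0$, the map $x$ is induced by some $a_0\colon P_0\to P_0^s$. By projectivity of $P_1$, there are $a_1\colon P_1\to P_1^s$ and $\xi\colon P_1\to P_0^sZ$ such that
\[
a_0U=U^sa_1+\xi,\qquad f=\mathbf fa_1+\mathbf g_Z\xi,\qquad g=\mathbf ga_0.
\]
The components $a^{(i)}$ of $(a_1,a_0)$ thus belong to $H$, and $(f,g)=\sum_i(f_i,g_i)a^{(i)}\in\Gamma$. This proves the claim.

Let $X$ be the quotient of $G$ by the $\ovcalT_\theta$-torsion part of $\Ker p$. It inherits a framing with $\Ker p\in\calF_\theta$, and $h^1(\Ker p)$ and $\rho$ do not change. If $x\in X^Z$, then $m(p(x)\otimes Z)=0$, so $p(x)\otimes L\subset\Ker\rho=\Gamma$. Since $\Hom(\ob L,X')=0$, we get $p(x)=0$. Hence the framing is the natural one, $X\in\calX\cap\calY$ and $\Phi X\simeq X'$. Finally, $\dim X\le(\dim E\cdot\dim P_0+\dim Z)\rk X'$.

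(4) By (1) and Proposition \ref{Prop_silt}, $\theta_\lambda$ and $\theta$ define the same semistable torsion pairs in $\mod\ovB$. By \eqref{eq_theta}, we have $\theta_\lambda\ge\delta_\lambda\Phi$ on $\calX$ and $\theta_\lambda\le\delta_\lambda\Phi$ on $\calY$.

Let $X\ne0$ be a factor module of $M$. If $V(X)=0$, then $X\in\calT_\theta$ and $\theta_\lambda(X)>0$. Otherwise $V(M)\to V(X)$ is surjective and $\Gamma_{\Phi X}$ contains the image of $\Gamma_{\Phi M}$. So $\delta_\lambda(\Phi X)$ is at least the value of $\delta_\lambda$ on a nonzero factor object of $\Phi M$, which is positive.

Similarly, let $X\ne0$ be a submodule of $N$. Either $V(X)=0$ and $X\in\calF_\theta$, or $\theta_\lambda(X)$ is at most the value of $\delta_\lambda$ on the subobject of $\Phi N$ given by $0\ne V(X)\subset V(N)$. In both cases $\theta_\lambda(X)<0$.

For the last assertion, we have $\theta_\lambda(X)=\delta_\lambda(\Phi X)=0$. Let $0\ne X_1\subsetneq X$. If $V(X_1)\ne V(X)$, the previous argument gives $\theta_\lambda(X_1)<0$. Otherwise $X/X_1$ is killed by $Z$, so it lies in $\calT_\theta$, and again $\theta_\lambda(X_1)<0$.
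\end{proof}

To iterate this construction, we apply it to one-point extensions.

\begin{Lem}\label{Lem_iterate}
Let $(E,L)$ be a marked $H$-module and $Z\subset L$ a submodule. Let $\mu$ be a positive weight which is rigid for $(E/Z,L/Z)$. Then Proposition \ref{Prop_red} applies to $B=H[E]$, $S=(K,0)$, the ideal $Z$ and $\theta=\theta^\mu$. The resulting marked module $(E',L')$ has the following properties.
\begin{enumerate}
\item We have $\dim E'=\mu(Z)+\mu(E/L)$, and $\rk\Phi\widetilde X=\rk X-\dim\Hom(\ob Z,X)$ for $X\in\calS(E)$.
\item For each weight $\lambda$ of $(E',L')$, we have $\theta_\lambda=\theta^{\mu'}$ for a weight $\mu'$ of $(E,L)$, which is positive if $\lambda$ is.
\item Each module in $\calX\cap\calY$ is isomorphic to $\widetilde X$ for some $X\in\calS(E)$ with $\Hom(X,\ob L)=0=\Hom(\ob L,X)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Here $P_0$ is a power of $P$ and $P_1=Q_\mu$. So \eqref{eq_setting} holds by Lemma \ref{Lem_dict}, and (1) is immediate.

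The module $C:=\widetilde{\ob L}$ is killed by $Z$ and is $\theta$-stable, so $h^0(C)=h^1(C)=0$. Thus $\theta_\lambda(C)=0$. We have $\theta_\lambda=d[P]-[Q_{\mu'}]$ for some $d$ and some weight $\mu'$, and $\theta_\lambda(C)=0$ says $d=\mu'(E/L)$. If $\lambda$ is positive, then $\add Q_{\mu'}=\add Q_\mu$. This proves (2).

A module $Y\in\calX\cap\calY$ lies in $\Fac P$, because $Y/YZ$ does and $YZ\subset\rad Y$. Maps $Y\to C$ factor through $Y/YZ\in\calT_\theta$, and maps $C\to Y$ land in $Y^Z\in\calF_\theta$. Both kinds vanish, which proves (3).
\end{proof}

\section{Stable modules for non-rigid lattice points}\label{Sec_stable}

This section is devoted to the following result.

\begin{Thm}\label{Thm_stable}
A lattice point $\theta\in K_0(\proj A)$ is non-rigid if and only if there are infinitely many isoclasses of $\theta$-stable modules of the same dimension.
\end{Thm}

We begin with its counterpart for marked modules.

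\begin{Lem}\label{Lem_stable}
Let $\mu$ be a positive non-rigid weight of a marked module $(E,L)$. Then there are infinitely many isoclasses of $\mu$-stable objects of bounded rank. In particular, a configuration separated by a non-rigid weight is continuous.
\end{Lem}

\begin{proof}
We use induction on $\mu(E)$. As $\mu$ is non-rigid, both $L$ and $R:=E/L$ are nonzero.

Suppose that there is a submodule $0\ne Z\subsetneq L$. If $\mu$ is non-rigid for $(E/Z,L/Z)$, the induction hypothesis gives the required objects in $\calS(E/Z)$. Otherwise, take $(E',L')$ from Lemma \ref{Lem_iterate}. Its weight $\dim$ is non-rigid by Proposition \ref{Prop_red} (1), and $\dim E'<\mu(E)$. By induction, there are infinitely many isoclasses of $\dim$-stable objects of bounded rank, and all but one are Hom-orthogonal to $\ob{L'}$. By Proposition \ref{Prop_red} (3), (4) and Lemma \ref{Lem_iterate} (3), they come from pairwise non-isomorphic $\mu$-stable objects of bounded rank.

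By duality, it remains to treat the case that $L$ and $R$ are both simple. Put $Q=Q_\mu$.

If $E$ is not semisimple, the image of $\rad H$ in $\End_K(E)$ is the whole simple bimodule $\Hom_K(R,L)$. Then the image of $\End_H(Q)$ in $\End_K(E(Q))$ contains $\Hom_K(R(Q),L(Q))$, so $\mu$ is rigid.

If $E=L\oplus R$ with $L\not\simeq R$, that image is $\End_K(L(Q))\times\End_K(R(Q))$. Taking for $W$ the graph of a map $R(Q)\to L(Q)$ of maximal rank, we see again that $\mu$ is rigid.

Hence $E\simeq L^2$. The objects $\ob Y$ for the infinitely many simple submodules $Y\subset E$ are $\mu$-stable and pairwise non-isomorphic. The last assertion follows from the remarks after Lemma \ref{Lem_dict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_stable}]
The ``if'' part is Proposition \ref{Prop_silt} (4). For the converse, we may assume that $A$ is basic, and use induction on $\dim A$. Since $\theta$ is non-rigid, $A$ is not semisimple. Choose a one-dimensional ideal $Z\subset\rad A$, and let $S$ be the simple module with $(\ann S)Z=0$. If $\theta$ is non-rigid over $A/Z$, we conclude by induction.

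Otherwise, write $\theta=[P_0]-[P_1]$ with no common summand. A lift of the presilting morphism over $A/Z$ is not presilting, so $\Hom_A(P_1,P_0Z)\ne0$. This means that $S$ occurs in the top of $P_0$ and the simple module $Z$ occurs in the top of $P_1$. Therefore \eqref{eq_setting} holds. For the marked module of Proposition \ref{Prop_red}, the weight $\dim$ is non-rigid. Now Lemma \ref{Lem_stable} and Proposition \ref{Prop_red} (3), (4) give infinitely many isoclasses of $\theta$-stable modules of bounded dimension.
\end{proof}

\section{Separation by functorially finite torsion pairs}\label{Sec_sep}

We now turn to the separation theorem.

\begin{Thm}\label{Thm_sep}
Let $M,N\in\mod A$ satisfy $\Hom_A(M,N)=0$. Then at least one of the following holds.
\begin{enumerate2}
\item Some rigid lattice point separates $(M,N)$.
\item The category $M^\perp\cap{}^\perp N$ contains infinitely many isoclasses of bricks of the same dimension, and $A$ has a non-rigid lattice point.
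\end{enumerate2}
\end{Thm}

The main part of the proof is the corresponding statement for configurations.

\begin{Prop}\label{Prop_config}
Every configuration is separated or continuous.
\end{Prop}

Call a configuration $(E,L,M,N)$ \emph{critical} if it is neither separated nor continuous, and the pair $(\rk M+\rk N,\ell(E))$ is lexicographically minimal among all such configurations over all algebras. We have to show that no critical configuration exists. Note that the dual of a critical configuration is critical.

Let $\sfc=(E,L,M,N)$ be a configuration and $Z\subset L$ a submodule. Put $M_Z:=(V_M,\Gamma_M+V_M\otimes Z)$, and let $N_Z$ be the subobject of $N$ given by $\Hom(\ob Z,N)\subset V_N$. Both lie in $\calS(E/Z)$, and for $X\in\calS(E/Z)$ we have
\[
\Hom(M_Z,X)=\Hom(M,X),\qquad\Hom(X,N_Z)=\Hom(X,N).
\]
Thus $\sfc_Z:=(E/Z,L/Z,M_Z,N_Z)$ is a configuration whose heart is contained in that of $\sfc$. If $\sfc_Z$ is continuous, then so is $\sfc$.

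\begin{Lem}\label{Lem_crit}
Let $\sfc=(E,L,M,N)$ be critical. Then $M\oplus N\ne0$, $0\ne L\ne E$, and the following statements hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item We have $\Hom(\ob Z,M\oplus N)=0$ for every submodule $0\ne Z\subset L$.
\item We have $\Hom(M\oplus N,\ob Y)=0$ for every submodule $L\subset Y\subsetneq E$.
\item For $0\ne Z\subsetneq L$, the weight $\ell$ does not separate $\sfc_Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show $\Hom(\ob L,M)=0$. Let $M_1$ be the factor object of $M$ by the subspace $V_0:=\Hom(\ob L,M)$. The configuration $(E,L,M_1,N)$ has the same heart as $\sfc$.

A weight $\mu$ separating it also separates $\sfc$. Indeed, let $X\ne0$ be a factor object of $M$. On the subobject given by the image of $V_0$, we have $\delta_\mu\ge0$, and the remaining factor object is one of $M_1$. If the latter is nonzero, then $\delta_\mu(X)>0$. If it is zero, then $\Gamma_X$ contains $V_X\otimes L$, and does so properly because $\Hom(M,\ob L)=0$. So again $\delta_\mu(X)>0$.

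Minimality now forces $V_0=0$. Dually, $\Hom(N,\ob L)=0$. If $M\oplus N=0$, any positive weight separates $\sfc$. Hence $M\oplus N\ne0$, and the Hom-vanishing just proved gives $0\ne L\ne E$.

Let $0\ne Z\subsetneq L$. The configuration $\sfc_Z$ is not continuous, so by minimality it is separated. Let $\mu$ be any weight separating it. By Lemma \ref{Lem_stable}, $\mu$ is rigid for $(E/Z,L/Z)$, so we can apply Lemma \ref{Lem_iterate}.

We have $\widetilde M/\widetilde MZ=\widetilde{M_Z}$. The module $\widetilde N^Z$ contains $\widetilde{N_Z}$, with an $H$-module as the quotient. By Lemma \ref{Lem_dict}, it follows that $\widetilde M\in\calX$ and $\widetilde N\in\calY$. Proposition \ref{Prop_red} (2) then shows that
\[
\sfc':=(E',L',\Phi\widetilde M,\Phi\widetilde N)
\]
is a configuration.

If $\sfc'$ is separated, so is $\sfc$, by Proposition \ref{Prop_red} (4) and Lemmas \ref{Lem_iterate} (2) and \ref{Lem_dict} (2). Suppose that $\sfc'$ is continuous. The bricks in its heart lift to the heart of $\sfc$, with bounded rank, by Proposition \ref{Prop_red} (2), (3) and Lemma \ref{Lem_iterate} (3). A non-rigid weight of $(E',L')$ gives one of $(E,L)$, by Proposition \ref{Prop_red} (1) and Lemmas \ref{Lem_iterate} (2) and \ref{Lem_dict} (1). So $\sfc$ is continuous.

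Therefore $\sfc'$ is neither separated nor continuous. By minimality and Lemma \ref{Lem_iterate} (1), we obtain $\Hom(\ob Z,M\oplus N)=0$ and
\[
\ell(E)\le\ell(E')\le\dim E'=\mu(Z)+\mu(E/L).
\]
This inequality fails for $\mu=\ell$. We have proved (C1) and (C3), and (C2) is dual to (C1).
\end{proof}

By (C1), we have $N_Z=0$ for all $0\ne Z\subset L$. We also record a consequence of (C2). Let $X$ be a factor object of $M\oplus N$, and $q\colon E/L\to T$ a surjection onto a simple module. Then
\begin{align}\label{eq_onto}
\text{the map $\Gamma_X\to V_X\otimes T$ induced by $q$ is surjective.}
\end{align}
Indeed, its image has the form $V_1\otimes T$, and a linear form vanishing on $V_1$ is a morphism $X\to\ob{\Ker(E\to T)}$.

\begin{Lem}\label{Lem_simple}
If $\sfc=(E,L,M,N)$ is critical, then $L$ or $E/L$ is simple.
\end{Lem}

\begin{proof}
Suppose that neither $L$ nor $R:=E/L$ is simple, and let $Z\ne0$ be a maximal submodule of $L$. We show that $\ell$ separates $\sfc_Z$, contrary to (C3).

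Let $X\ne0$ be a factor object of $M_Z$. Put $V=V_X$, and let $\Gamma'$ be the image of $\Gamma_X$ in $V\otimes R$; it is also the image of $\Gamma_M$. As $V\otimes Z\subset\Gamma_X$, we have $\delta_\ell(X)\ge\ell(\Gamma')-\dim V$. Assume $\ell(\Gamma')\le\dim V$. By \eqref{eq_onto}, every surjection from $R$ onto a simple module $T$ induces an isomorphism $\Gamma'\simeq V\otimes T$.

By (C2), any nonzero linear form on $V$ maps $\Gamma'$ onto $R$. Thus $R\simeq T^a$ with $a\ge2$. Choose linearly independent maps $q_1,q_2\colon R\to T$. Then $q_2-cq_1$ induces an isomorphism $\Gamma'\to V\otimes T$ for every $c\in K$, and so does $q_1$. This is impossible, since the resulting automorphism $q_2q_1^{-1}$ of $V\otimes T$ has an eigenvalue. Hence $\delta_\ell(X)>0$.
\end{proof}

\begin{Lem}\label{Lem_split}
Let $\sfc=(E,L,M,N)$ be critical with $T:=E/L$ simple. Then $T$ is not a composition factor of $L$, we have $E\simeq L\oplus T$, and $V_X\otimes T\subset\Gamma_X$ for $X=M\oplus N$.
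\end{Lem}

\begin{proof}
Take a primitive idempotent $e\in H$ with $Te\ne0$, and put $Y:=EeH$. The top of $Y$ is $T^a$ for some $a\ge1$, and $Y\cap L$ is a maximal submodule of $Y$.

Assume $a\ge2$. Choose $Y_0\subset Y\cap L$ with $Y/Y_0\simeq T^2$. The submodules strictly between $Y_0$ and $Y$ form a family $(Y_c)_{c\in\mathbb P^1}$, with $Y_\infty:=Y\cap L\ne0$. For $c\ne\infty$, neither of $Y_c$ and $L$ contains the other, so $\ob{Y_c}$ and $\ob L$ are Hom-orthogonal. The conditions
\[
\Hom(M,\ob{Y_c})=0,\qquad\Hom(\ob{Y_c},N)=0
\]
are open in $c$. Both hold at $c=\infty$: the first because $Y_\infty\subset L$, and the second by (C1). Hence infinitely many of the pairwise non-isomorphic bricks $\ob{Y_c}$ lie in the heart.

Moreover, the weight given by $Q=eH$ is non-rigid. Indeed, a complement of $Le$ in $Ee=Ye$ is a line $Kw$, and $w(eHe)\subset Kw+(\rad Y)e\ne Ye$. So $\sfc$ is continuous, a contradiction.

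Therefore $a=1$ and $Y\cap L=\rad Y$. By \eqref{eq_onto}, we have $\Gamma_X+V_X\otimes L=V_X\otimes E$. Multiplying by $eH$ gives $\Gamma_XeH+V_X\otimes\rad Y=V_X\otimes Y$. Nakayama's lemma yields $V_X\otimes Y\subset\Gamma_X$. Since $V_X\ne0$, (C1) forces $Y\cap L=0$. Thus $Y\simeq T$, $E=L\oplus Y$ and $Le=0$.
\end{proof}

To finish, we move the marking from $L$ to its complement.

\begin{proof}[Proof of Proposition \ref{Prop_config}]
Suppose that a critical configuration $\sfc=(E,L,M,N)$ exists. By Lemma \ref{Lem_simple} and duality, we may assume that we are in the situation of Lemma \ref{Lem_split}. We have two fully faithful functors $\calS(L)\to\calS(E)$, given by
\[
X^+:=(V_X,\Gamma_X\oplus(V_X\otimes T)),\qquad X^-:=(V_X,\Gamma_X).
\]
Then $M=M_0^+$ and $N=N_0^+$ for some $M_0,N_0\in\calS(L)$, and
\[
\delta_\mu(X^+)=\mu(\Gamma_X)-(\mu(L)-\mu(T))\rk X.
\]

If $N=0$, any positive weight with $\mu(T)>\mu(L)$ separates $\sfc$. If $M=0$, take $\mu(T)=1$, and let $\mu$ exceed $\rk N$ on all other simple modules. This weight separates $\sfc$, because $\Gamma_X\ne V_X\otimes L$ for each nonzero subobject $X$ of $N_0$. So $M_0$ and $N_0$ are both nonzero.

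Consider $\sfc^-:=(E,T,M_0^-,N_0^-)$. We have $\Hom(M_0^-,\ob T)=\Hom(M_0,\ob 0)$. This vanishes, since $\Hom(M_0,N_0)=0$ and every nonzero vector of $V_{N_0}$ is an injective morphism $\ob0\to N_0$. The other two conditions are clear, so $\sfc^-$ is a configuration. We claim that it is critical. For a weight $\mu^-$ with $\mu^-(T)<\mu^-(L)$, let $\mu$ be the weight with
\[
\mu(T):=\mu^-(L)-\mu^-(T)
\]
which agrees with $\mu^-$ on the other simple modules.

Suppose that $\mu^-$ separates $\sfc^-$. Evaluating at $M_0^-$ gives $\mu^-(T)<\mu^-(L)$. The value $\delta_{\mu^-}(X^-)$ for the marking $T$ equals $\delta_\mu(X^+)$ for the marking $L$. So $\mu$ separates $\sfc$, a contradiction.

Suppose that $\sfc^-$ is continuous. An object in its heart receives no nonzero morphism from $\ob T$. It is therefore of the form $X^-$, with $\Hom(M_0,X)=0=\Hom(X,N_0)$. Then $X^+$ lies in the heart of $\sfc$. Indeed, $\Hom(X^+,\ob L)=0$ is clear, and $\Hom(\ob L,X^+)=0$ because $M_0$ surjects onto $\ob L\in\calS(L)$.

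Next let $\mu^-$ be a non-rigid weight of $(E,T)$. For $Q=Q_{\mu^-}$, the algebra $\End_H(Q)$ acts on $E(Q)=F\oplus T(Q)$ through $\Lambda\times\End_K(T(Q))$, where $F:=L(Q)$ and $\Lambda$ is the image of its action on $F$. The pair $(F,\Lambda)$ does not depend on the value of the weight at $T$. Complements of $T(Q)$ are graphs of maps $w\colon F\to T(Q)$, and by openness we may take $w$ of maximal rank. An injective $w$ would make $\mu^-$ rigid, so $\mu^-(T)<\dim F=\mu^-(L)$. For surjective $w$, the rigidity condition says that
\[
\Lambda\to\Hom_K(W_0,F/W_0)
\]
is surjective for $W_0=\Ker w$, a subspace of dimension $\mu(T)$. For the weight $\mu$ of $(E,L)$, generic complements are graphs of injections $K^{\mu(T)}\to F$, and the rigidity condition is the same one with $W_0$ the image. Hence $\mu$ is non-rigid, and $\sfc$ is continuous, a contradiction.

Since $\sfc^-$ has the same ranks and the same $E$ as $\sfc$, it is critical. Let $Z$ be a maximal submodule of $L$. Applying \eqref{eq_onto} to $\sfc^-$, we get $\Gamma_{M_0}+V_M\otimes Z=V_M\otimes L$. If $Z=0$, this contradicts (C1) for $\sfc$. If $Z\ne0$, then $M_Z=(V_M,V_M\otimes E)$ and $N_Z=0$. So $\ell$ separates $\sfc_Z$, which contradicts (C3).
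\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_sep}]
Assume that (b) fails. It is enough to find a lattice point $\theta$ separating $(M,N)$. Indeed, all $\theta$-stable modules then lie in $M^\perp\cap{}^\perp N$, so $\theta$ is rigid by Theorem \ref{Thm_stable}.

We may assume that $A$ is basic, and use induction on $\dim A$. If $A$ is semisimple, take the value $1$ on the simple summands of $M$ and $-1$ on the other simple modules. Otherwise, choose a one-dimensional ideal $Z\subset\rad A$ and the simple module $S$ with $(\ann S)Z=0$.

The modules $M/MZ$ and $N^Z$ over $\ovA:=A/Z$ satisfy $\Hom(M/MZ,N^Z)=0$. Condition (b) for them would imply (b) for $M$ and $N$. So by induction, $(M/MZ,N^Z)$ is separated by a lattice point $\theta$ which is rigid over $\ovA$. There are three cases.

Suppose $\theta(S)\le0$. The factor module $V(M)$ of $M/MZ\in\calT_\theta$ is then zero, so $M=M/MZ\in\calT_\theta$. A nonzero submodule $X\subset N$ has $X^Z\ne0$, and hence $\theta(X)=\theta(X^Z)+\theta(V(X))<0$. Thus $\theta$ separates $(M,N)$.

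Suppose $\theta(Z)\ge0$. The submodule $NZ$ of $N^Z\in\calF_\theta$ is a sum of copies of $Z$, so it is zero and $N\in\calF_\theta$. A nonzero factor module $X$ of $M$ satisfies $\theta(X)=\theta(X/XZ)+\theta(XZ)>0$. Again $\theta$ separates $(M,N)$.

Finally, suppose $\theta(S)>0>\theta(Z)$. Then \eqref{eq_setting} holds, $M\in\calX$ and $N\in\calY$. By Proposition \ref{Prop_red} (2), we get a configuration $(E,L,\Phi M,\Phi N)$. If it were continuous, Proposition \ref{Prop_red} (1)--(3) would give (b). So it is separated by Proposition \ref{Prop_config}, and Proposition \ref{Prop_red} (4) provides a lattice point separating $(M,N)$.
\end{proof}

\section{Bicompact torsion classes and brick infiniteness}\label{Sec_Conj}

We are ready to settle Conjecture \ref{Conj_bicpt}.

\begin{Thm}\label{Thm_bicpt}
Let $A$ be a finite dimensional algebra over an arbitrary field $K$. A torsion class in $\mod A$ is functorially finite if and only if it is bicompact.
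\end{Thm}

\begin{proof}
The ``only if'' part is due to \cite{Smalo}. Let $(\sfT(M),\sfF(N))$ be a torsion pair. Then $\Hom_A(M,N)=0$ and $M^\perp\cap{}^\perp N=0$. Let $\ovK$ be an algebraic closure of $K$, and denote scalar extension by a subscript. Clearly $\Hom(M_{\ovK},N_{\ovK})=0$.

Every $A_{\ovK}$-module is of the form $X\otimes_{K'}\ovK$ for a finite extension $K'/K$ and some $X\in\mod A_{K'}$. Since $N_{K'}\simeq\Hom_K(K',N)$, adjunction gives
\[
\Hom_{A_{K'}}(M_{K'},X)\simeq\Hom_A(M,X),\qquad\Hom_{A_{K'}}(X,N_{K'})\simeq\Hom_A(X,N).
\]
Therefore $(M_{\ovK})^\perp\cap{}^\perp(N_{\ovK})=0$. By Theorem \ref{Thm_sep}, some $\theta$ separates $(M_{\ovK},N_{\ovK})$.

Scalar extension is exact, so it sends $\sfT(M)$ into $\calT_\theta$ and $\sfF(N)$ into $\calF_\theta$. The additive function $X\mapsto\theta(X_{\ovK})$ is thus positive on the nonzero modules in $\sfT(M)$ and negative on those in $\sfF(N)$. By Proposition \ref{Prop_Asai}, $\sfT(M)$ is functorially finite.
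\end{proof}

Since bicompactness is a property of an element of a lattice, we obtain the following.

\begin{Cor}\label{Cor_lattice}
Let $A$ and $A'$ be finite dimensional algebras over arbitrary fields. Every lattice isomorphism $\tors A\to\tors A'$ restricts to an isomorphism between the posets of functorially finite torsion classes.
\end{Cor}

From now on, $K$ is algebraically closed again.

\begin{Thm}\label{Thm_equiv}
The conditions \textup{(a)--(f)} of Theorem \ref{Thm_equiv_intro} are equivalent.
\end{Thm}

\begin{proof}
(a)$\Rightarrow$(b) Let $M\in\mod A$. The cone $C:=\{\theta\mid M\in\ovcalT_\theta\}$ is defined by finitely many integral inequalities, so it is generated by lattice points $\theta_1,\dots,\theta_s$. They are rigid, so $\ovcalT_{\theta_i}={}^\perp N_i$ for some modules $N_i$ by Proposition \ref{Prop_silt} (1). The torsion class $\calT:={}^\perp(\bigoplus_iN_i)$ is cocompact and contains $\sfT(M)$.

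If the inclusion is strict, there is a nonzero module $N\in\calT\cap M^\perp$. By (a) and Theorem \ref{Thm_sep}, some $\theta$ separates $(M,N)$. Then $\theta\in C$ and $\theta(N)<0$, although $\theta_i(N)\ge0$ for all $i$. This is absurd. Hence $\sfT(M)=\calT$ is bicompact, and Theorem \ref{Thm_bicpt} applies.

(b)$\Rightarrow$(c), (e) If (c) or (e) fails, there are nonzero modules $M,N$ with $[M]=[N]$ and $\Hom_A(M,N)=0$. For (c), take the direct sums given by the two sides of an integral linear relation; for (e), use Proposition \ref{Prop_MP}. By (b) and Proposition \ref{Prop_silt} (2), we have $(\sfT(M),M^\perp)=(\calT_\theta,\calF_\theta)$ for some $\theta$. Then $\theta(M)>0>\theta(N)$, a contradiction.

The implication (c)$\Rightarrow$(d) is trivial. Both (d)$\Rightarrow$(f) and (e)$\Rightarrow$(f) hold because the $\theta$-stable modules form a semibrick. Finally, (f)$\Rightarrow$(a) follows from Theorem \ref{Thm_stable}.
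\end{proof}

For example, if $A$ has $n$ simple modules, a single semibrick with $n+1$ members already forces an infinite family of stable modules of one dimension.

The three conjectures in the introduction now amount to a positive answer to one question.

\begin{Ques}
If $A$ satisfies the equivalent conditions of Theorem \ref{Thm_equiv_intro}, does it have only finitely many isoclasses of bricks?
\end{Ques}

Our arguments do not decide this. The reduction terminates in Section \ref{Sec_stable} because the weight is integral, and in Section \ref{Sec_sep} because $M$ and $N$ have finite rank. Neither reason is available for an irrational element of $K_0(\proj A)_\R$.

\end{document}
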